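# A finite defect in the ground state of interacting chains with sine-square deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the sine-square deformation of an interacting open chain reproduces the periodic ground state. For the antiferromagnetic XXZ chain we prove that it does not, even as the length $L$ tends to infinity: throughout the critical phase, the overlap stays bounded away from one unless the anisotropy vanishes. We then prove that the defect does not grow with $L$ at leading order in the interaction. Finally, for an anharmonic oscillator chain we prove, without perturbation theory, that the deformation does connect the two ends.

*Introduction:* The sine-square deformation (SSD) multiplies the local terms of an open chain by
$$f_x=\sin^2\!\left[\frac{\pi}{L}\left(x-\frac12\right)\right].$$
It was introduced to suppress boundary effects [1]. Hikihara and Nishino [2] found numerically that, for the critical XXZ chain with $L\le24$, the SSD and periodic ground states have an overlap within about $10^{-3}$ of unity. They concluded that the two wave functions are equivalent, and that this is generic at criticality.

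The equivalence was then proved for the XX chain, related free fermions and the critical Ising chain, and explained within conformal field theory [3–5]. Exact ground states are also known for deformed inverse-square chains [6]. Applications to long-distance entanglement [7] and to locating critical points [8] build on the equivalence. For short-range interacting lattice models, however, we know of no proof either way. In particular, the small deviation seen in Ref. [2] could vanish, persist or grow as $L\to\infty$.

In this paper we show that it persists (Theorem 1), and that it does not grow at order $\Delta^2$ (Theorem 2). We also prove that the ring geometry survives in an interacting gapless chain (Theorem 3).

*Sine-square deformation:* Let $L$ be even, and set
$$h_b=\sigma^x_b\sigma^x_{b+1}+\sigma^y_b\sigma^y_{b+1}+\Delta\sigma^z_b\sigma^z_{b+1},$$
$$\mathcal H_{\rm SSD}=\sum_{b=1}^{L-1}f_{b+1/2}\,h_b-\mu_L\sum_{j=1}^Lf_j\,\sigma^z_j ,$$
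where $\mu_L\to\mu$. Let $\Omega_L$ be the lowest state of the ring $\sum_{b=1}^Lh_b$ with magnetization $M_L$ per site, where $M_L\to M$ and $|M|<1/2$. It is unique by the Perron–Frobenius theorem.

Let $\psi_L$ be any normalized eigenvector of $\mathcal H_{\rm SSD}$, and put $F_L=|\langle\Omega_L|\psi_L\rangle|$. Let $\delta_n(L)$ be the trace distance between the two states restricted to the first $n$ and last $n$ sites. Then $\delta_n^2\le1-F_L^2$.

**Theorem 1.** *Suppose that either*

*(a) $\mu=M_L=0$, $-1<\Delta\le1$ and $\Delta\ne0$, or*

*(b) $\mu\ne0$ and $\Delta>0$.*

*Then $\liminf_L\delta_n(L)>0$ for some $n$. In particular, $\limsup_LF_L<1$.*

The two cases cover the whole critical phase with $\Delta>0$. At $\Delta=0$ the equivalence is exact for a suitable field [3,4].

To begin the proof, suppose the conclusion fails. Since $\delta_n$ is nondecreasing in $n$, there is a subsequence along which $\Omega_L$ and $\psi_L$ converge to the same state $\omega$ of the infinite chain. Here site $L$ is identified with site $0$. The state $\omega$ is symmetric under translations and reflections.

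Every local operator $O$ satisfies $\langle\psi_L|[\mathcal H_{\rm SSD},O]|\psi_L\rangle=0$. Multiplying by $(L/\pi)^2$ and taking the limit gives
$$\omega([K,O])=0,\qquad K=\sum_b b^2h_b-\mu\sum_j\left(j-\tfrac12\right)^2\sigma^z_j .\tag{1}$$
When this holds for all local $O$, we say that $\omega$ is invariant under $K$. The next two sections show that it is not.

*Correlation functions:* Consider case (a). Let $O$ act on sites $1,\dots,n$ and be symmetric under their reflection, and put $C_b=\omega([h_b,O])$. Then $C_b=C_{n-b}$. Also $\sum_bC_b=0$, because $\Omega_L$ is an eigenvector of the ring. Hence
$$\omega([K,O])=-\sum_{b=1}^{n-1}b(n-b)\,C_b.\tag{2}$$
This tests whether the reduced density matrix commutes with a parabolic Hamiltonian. That property holds for free fermions [9] and was examined numerically for the XXZ chain in Ref. [10].

Write $X_r=\omega(\sigma^x_0\sigma^x_r)$ and $Z_r=\omega(\sigma^z_0\sigma^z_r)$. For $|\Delta|<1$, choose
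$$O=j_{12}\sigma^z_3-\sigma^z_1j_{23},\qquad j_{ab}=\sigma^x_a\sigma^y_b-\sigma^y_a\sigma^x_b .$$
The Pauli algebra gives
$$[h_1,O]=4i(\sigma^z_2-\sigma^z_1)\sigma^z_3+2i\sum_{\alpha=x,y}(\sigma^\alpha_1-\Delta\sigma^\alpha_2)\sigma^\alpha_3 .$$
Therefore
$$\omega([K,O])=-16iD,\qquad D=X_2-Z_2+Z_1-\Delta X_1 .\tag{3}$$

The infinite-volume correlators are known exactly. Put $\Delta=c=\cos\gamma$ and $s=\sin\gamma$ with $0<\gamma<\pi$, and let a prime denote $d/d\gamma$. Define
$$(u,v)=\int_{-\infty}^\infty(1,w^2)\,(1-\coth\pi w\,\tanh\gamma w)\,dw .$$
The formulas of Kato *et al.* [11], obtained from the multiple integrals of Ref. [12], read
$$\begin{aligned}
X_1&=-u/s-cu', \qquad Z_1=1+2cu/s+2u',\\
X_2&=-u/(sc)-(2c^2-1)(3sv/c+u')-s^2v',\\
Z_2&=1+2(2c^2-1)u/(sc)+6sv/c+2u'+2s^2v'.
\end{aligned}$$
With $y=u-3v$, they give
$$Y\equiv cD/s=y+sc\,y'-6c^2v.\tag{4}$$
For example, $D=3/128$ at $\Delta=1/2$.

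**Lemma.** *For $0<|\Delta|<1$, $D$ is nonzero and has the sign of $\Delta$.*

*Proof.* At $\gamma=\pi/2$ we have $u=2/\pi=3v$, so $Y=0$. Differentiating Eq. (4),
$$(Y/s^2)'=cW/s^3,\qquad W=s^2y''-2u+18v-6sc\,v'.$$
It suffices to show that $W<0$ on $(0,\pi)$, for then $Y/s^2$ has a strict minimum at $\pi/2$.

Use the measure $dm=4\,dw/(e^{2\pi w}-1)$ on $(0,\infty)$. Its moments of order $1,2,3,5$ are $1/6$, $\zeta(3)/\pi^3$, $1/60$, $1/126$. Splitting $\coth=1+(\coth-1)$ gives
$$u=\frac{2\ln2}{\gamma}-\gamma U_1,\qquad v=\frac{3\zeta(3)}{4\gamma^3}-\gamma U_3,\qquad U_k=\int w^k\frac{\tanh\gamma w}{\gamma w}\,dm .$$
By the partial-fraction expansion of $\tanh$, each $U_k$ is convex in $z=\gamma^2$. Substitution yields
$$\frac W\gamma=B(z)+2U_1-18U_3+\frac{6sc}{\gamma}(\gamma U_3)'+\frac{2s^2}{\gamma}\int w^2(1-3w^2)\frac{\tanh\gamma w}{\cosh^2\gamma w}\,dm,\tag{5}$$
where
$$B=-4\ln2\,\frac{\gamma^2-s^2}{\gamma^4}+\frac{27\zeta(3)}2\,\frac{\gamma^2+\gamma sc-2s^2}{\gamma^6}=-\sum_{n\ge0}m_n(-z)^n,$$
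$$m_n=\frac{2^{2n+3}}{(2n+4)!}\left[4\ln2-\frac{54\zeta(3)(n+1)}{(2n+5)(2n+6)}\right].$$

Since $w(1-3w^2)\le2/9$, the last term of Eq. (5) is at most $0.0173s^2$. Also $0<(\gamma U_3)'\le1/60$. The coefficients $m_0,\dots,m_6$ are
$$0.202962,\quad 0.0201927,\quad 1.93297\times10^{-3},\quad 1.13663\times10^{-4},$$
$$4.22989\times10^{-6},\quad 1.08046\times10^{-7},\quad 2.01671\times10^{-9}.$$
The bracket in $m_n$ lies between $0.45$ and $2.78$. The series tails dropped below therefore alternate with decreasing terms.

First let $\gamma\le\pi/2$. Then $B\le-0.2029+0.0202z$, $U_1\le1/6$ and $sc/\gamma\le1-0.4z$. The inequalities
$$\frac{\tanh x}x\ge\frac1{1+x^2/3}\ge0.96-0.64\,\frac{x^2}3$$
give $18U_3\ge0.288-0.0305z$. Adding these bounds, $W/\gamma\le-0.040+0.0107z<0$.

Now let $\pi/2\le\gamma<\pi$, and put $t=\pi^2-z$. At $\gamma=\pi$ we have $u=v=0$ and $v'=-1/32$. At that point, therefore,
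$$B+2U_1-18U_3=0,\qquad U_1=\frac{2\ln2}{\pi^2},\qquad \frac{dU_3}{dz}=\frac{\pi/32-3\zeta(3)/\pi^3}{2\pi^3}.$$
The chord of $U_1$ over $[0,\pi^2]$ and the tangent of $U_3$ at $\pi^2$ give
$$2[U_1(z)-U_1(\pi^2)]\le0.005311\,t,\qquad 18[U_3(z)-U_3(\pi^2)]\ge0.005262\,t.$$
Truncating $dB/dz$ after $m_6$ and writing $z=10(1-\xi)$, with $0\le\xi\le1$,
$$\frac{dB}{dz}\ge0.0029+0.0056\xi+0.0036\xi^2+0.0074\xi^3-0.0007\xi^4\ge0.0029 .$$
Finally, $sc\le0$ and $s^2\le\frac34(\pi-\gamma)\le t/2\pi$. Thus
$$W/\gamma\le t\,(-0.0029+0.00005+0.00276)<0.\qquad\blacksquare$$

This proves case (a) for $|\Delta|<1$, and it gives an explicit bound. The operator $[K,O]$ acts on the first four sites and has norm at most $16(1+4+9)=224$. Its expectation tends to $0$ in $\psi_L$ and to $-16iD$ in $\Omega_L$. Hence
$$\liminf_{L\to\infty}(1-F_L^2)\ge(D/28)^2.\tag{6}$$

At $\Delta=1$, $D$ vanishes by isotropy, so we use four sites:
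$$O=\boldsymbol\sigma_1\cdot[(\boldsymbol\sigma_2-\boldsymbol\sigma_3)\times\boldsymbol\sigma_4].$$
Let $g_{jk}=\omega\big((\boldsymbol\sigma_1\cdot\boldsymbol\sigma_j)(\boldsymbol\sigma_k\cdot\boldsymbol\sigma_l)\big)$, where $l$ is the remaining site. Then
$$C_1=C_3=2i[6(Z_2-Z_3)-g_{32}+g_{42}],\qquad C_2=4i(g_{32}-g_{23}).$$
Write $\langle xxzz\rangle=\omega(\sigma_1^x\sigma_2^x\sigma_3^z\sigma_4^z)$, and similarly for other orderings. Isotropy turns Eq. (2) into
$$\omega([K,O])=-24i\left[3(Z_2-Z_3)-4\langle xxzz\rangle+\langle xzxz\rangle+3\langle xzzx\rangle\right].$$
These five correlators are known in closed form [13]. In order, they equal $0.24272$, $-0.20099$, $0.44016$, $-0.11329$ and $0.16458$. The bracket is
$$\tfrac{10}3\zeta(3)+\tfrac{56}3\zeta(3)\ln2+6\zeta(3)^2-\tfrac{25}6\zeta(5)-\tfrac{100}3\zeta(5)\ln2\approx-0.049 .$$
It is nonzero, which completes case (a).

*Magnetic field:* Case (b) needs no exact correlators. The translates of $K$ also leave $\omega$ invariant. So do their differences, which include
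$$K_1=\sum_bb\,h_b-\mu\sum_j(j-\tfrac12)\sigma^z_j,\qquad K_0=\sum_bh_b-\mu\sum_j\sigma^z_j.$$
By the Jacobi identity, $\omega$ is invariant under
$$i[K_0,K_1]=J_E-\mu J,\qquad J_E=i\sum_b[h_b,h_{b+1}],\qquad J=i\sum_b[h_b,\sigma^z_{b+1}].$$
On the ring, the energy current $J_E$ commutes with the Hamiltonian and the magnetization [14]. Thus $\Omega_L$ is an eigenvector of $J_E$. Since $\mu\neq0$, $\omega$ must be invariant under the spin current $J$.

We show that this forces Wick's rule, in the spirit of Ref. [15]. In Jordan–Wigner fermions, with a sublattice sign included,
$$h_b=-2(c^\dagger_bc_{b+1}+{\rm H.c.})+\Delta(2n_b-1)(2n_{b+1}-1),$$
and $J$ is proportional to $\sum_b(c^\dagger_{b+1}c_b-{\rm H.c.})$.

Let $G=\omega(c^\dagger_{x_1}c^\dagger_{x_2}c_{x_3}c_{x_4})$, and let $\tau_i$ shift $x_i$ by one. Invariance under $J$ gives $\sum_i(\tau_i-\tau_i^{-1})G=0$. Since $\tau_1\tau_2\tau_3\tau_4G=G$, this factorizes as
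$$(\tau_1\tau_2-1)(\tau_1\tau_3-1)(\tau_2\tau_3-1)G=0.$$
The same equation holds with each $\tau_i\tau_j$ replaced by an average of its powers. In the limit of long averages $P_{ij}$,
$$(1-P_{12})(1-P_{13})(1-P_{23})G=0.\tag{7}$$

Decompose $\omega=\int\omega_\alpha\,d\alpha$ into translation-ergodic states of the even fermion algebra. Each $\omega_\alpha$ clusters in the mean [16]. Hence $P_{12}$, $P_{13}$ and $P_{23}$ produce the three Wick pairings in $\omega_\alpha$. Products of two different $P$'s give zero, since fermionic two-point functions are square summable. By Eq. (7), $G$ is the $\alpha$-average of the Wick sums.

Put $\rho_\alpha=\omega_\alpha(n_0)$, $t_\alpha=\omega_\alpha(c_0^\dagger c_1)$ and $d_\alpha=\omega_\alpha(c_1c_0)$. We obtain
$$\omega(h_b)=\int\left[-4\,{\rm Re}\,t_\alpha+\Delta(2\rho_\alpha-1)^2-4\Delta|t_\alpha|^2+4\Delta|d_\alpha|^2\right]d\alpha .$$
The momentum distribution lies between $0$ and $1$, so $|t_\alpha|\le\pi^{-1}\sin\pi\rho_\alpha$. For $\Delta>0$ it follows that
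$$\omega(h_b)\ge\int e_F(\rho_\alpha)\,d\alpha,$$
where $e_F(\rho)$ is the expectation of $h_b$ in the free Fermi sea of density $\rho$.

Let $e(\rho)$ be the true minimal energy per bond at density $\rho$, which is a convex function. We claim that $e(\rho)<e_F(\rho)$ for $0<\rho<1$. Write $\sum h_b=T+\Delta\mathcal Z$, and evolve the Fermi sea with the finite-range, number-conserving generator $i[T,\mathcal Z]$. The energy per site changes at the rate
$$2\Delta\lim_{L\to\infty}\frac1L\langle\mathcal Z(T-\langle T\rangle)\mathcal Z\rangle .$$
This is nonzero, because $\mathcal Z$ creates two particle–hole pairs with the amplitude $\sin\frac{k_1-k_2}2\sin\frac{k_3-k_4}2\not\equiv0$. Evolving in the appropriate direction lowers the energy, which proves the claim.

With $\bar\rho=M+\frac12$, we now have
$$e(\bar\rho)=\omega(h_b)\ge\int e_F(\rho_\alpha)\,d\alpha\ge\int e(\rho_\alpha)\,d\alpha\ge e(\bar\rho).$$
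Equality forces $\rho_\alpha\in\{0,1\}$ almost surely, so $e(\bar\rho)=\Delta$. But $e(\bar\rho)\le e_F(\bar\rho)<\Delta$. This contradiction completes the proof of Theorem 1. $\blacksquare$

*Wave functions:* We next ask whether the defect accumulates with $L$. Set $\mu_L=M_L=0$, and let $\psi_L$ be the SSD ground state with zero magnetization. For fixed $L$, define $\chi_L$ by
$$F_L=1-\tfrac12\chi_L\Delta^2+O(\Delta^3).$$

**Theorem 2.** *There are constants $0<c_1<c_2$ such that $c_1\le\chi_L\le c_2$ for all sufficiently large even $L$.*

*Proof.* Let $q=2\pi/L$, and write $H_\theta=\sum_be^{i\theta b}h_b=T_\theta+\Delta\mathcal Z_\theta$. Then
$$\mathcal H_{\rm SSD}=\tfrac12H_0-\tfrac14(H_q+H_{-q}).$$
Use modes $e^{ik(j-1/2)}$ with $-\pi/2<k<3\pi/2$. The Fermi sea $\Omega$ occupies the grid $\Gamma=\{-\frac\pi2+\frac q2,\dots,\frac\pi2-\frac q2\}$, and
$$T_q=-4\sum_k\cos(k+q/2)\,c^\dagger_{k+q}c_k .$$
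The amplitude vanishes across both Fermi points. As observed in Ref. [4], $T_{\pm q}$ therefore annihilates $\Omega$. It also preserves the number of particle–hole pairs.

For $p\in\Gamma^4$, let $|p\rangle=c^\dagger_{\pi+p_1}c^\dagger_{\pi+p_2}c_{-p_3}c_{-p_4}\Omega$. On normal ordering $\mathcal Z_\theta$, the Hartree term vanishes and the Fock term is proportional to $T_\theta$. So for $\theta=0,\pm q$, up to a multiple of $\Omega$ when $\theta=0$,
$$\mathcal Z_\theta\Omega=\frac4L\sum_{\sum p_i=\theta}V(p)|p\rangle,\qquad V=\sin\frac{p_1-p_2}2\sin\frac{p_3-p_4}2 .$$
Denoting $d/d\Delta$ at $\Delta=0$ by a dot,
$$\dot\Omega=-\frac1L\sum_{\sum p_i=0}t(p)|p\rangle,\qquad t=\frac{V}{\sum_i\cos p_i}.$$
Let $e_i$ be the unit vectors. The coefficient of $|p\rangle$ in $T_q\dot\Omega+\mathcal Z_q\Omega$, for $\sum p_i=q$, is
$$\frac4L\Big[V(p)-\sum_i\cos(p_i-q/2)\,t(p-qe_i)\Big].\tag{8}$$

This sum has a closed form. For $i=1,2,3$, put
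$$a_i=\frac{p_1+p_{i+1}}2-\frac14\sum_jp_j,\qquad a_i^\pm=a_i\pm\frac q4,\qquad A_i=\cos a_i^+\cos a_i^-.$$
Then $V=A_3-A_2$, and $A_i>0$. On the plane $\sum p_i=0$,
$$t=\frac1{4\cos a_1}\left(\frac{\cos a_3}{\cos a_2}-\frac{\cos a_2}{\cos a_3}\right).$$
The four terms of Eq. (8) have the following arguments and weights.

| $i$ | arguments of $t$ | $\cos(p_i-q/2)$ |
|---|---|---|
| 1 | $a_1^-,a_2^-,a_3^-$ | $\cos(a_1^-+a_2^-+a_3^+)$ |
| 2 | $a_1^-,a_2^+,a_3^+$ | $\cos(a_1^--a_2^+-a_3^-)$ |
| 3 | $a_1^+,a_2^-,a_3^+$ | $\cos(a_1^+-a_2^-+a_3^-)$ |
| 4 | $a_1^+,a_2^+,a_3^-$ | $\cos(a_1^++a_2^+-a_3^+)$ |

Expand the weights and use $\tan a_i^+-\tan a_i^-=\varepsilon/A_i$, where $\varepsilon=\sin(q/2)$. The first term of $t$ contributes
$$A_3+\frac{\varepsilon^2}4\left(\frac1{A_1}+\frac1{A_2}-\frac{A_3}{A_1A_2}\right)$$
to the sum. The second contributes minus the same expression with $2\leftrightarrow3$. Thus Eq. (8) equals $\varepsilon^2r(p)/L$, with
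$$r=\frac{(A_3-A_2)(A_2+A_3-A_1)}{A_1A_2A_3}.\tag{9}$$
Reflection gives the same formula for $\sum p_i=-q$.

The function $r$ is bounded. Indeed,
$$\cos^2\frac{p_1+p_2}2-\sin^2\frac{p_1-p_2}2=\cos p_1\cos p_2>0,$$
and likewise for $p_3,p_4$. Hence $|V|\le A_1$. Permuting the $p_i$ shows that the $A_i$ satisfy all three triangle inequalities. Moreover,
$$A_2+A_3=\cos\frac q2+\cos\frac{p_1-p_2}2\cos\frac{p_3-p_4}2\ge\cos\frac q2 .$$
Therefore $|r|\le2/\max(A_2,A_3)\le4/\cos(q/2)$.

Let $\mathcal K$ be $\mathcal H_{\rm SSD}$ at $\Delta=0$ minus its ground-state energy, and let $\phi=\dot\psi-\dot\Omega$. Differentiating the two eigenvalue equations gives
$$\chi_L=\|\phi\|^2,\qquad\mathcal K\phi=R\equiv\frac{\varepsilon^2}{4L}\sum_{\sum p_i=\pm q}r(p)|p\rangle .$$
The amplitudes of $R$ are $O(q^3)$. On two-pair amplitudes, $\mathcal K$ is a sum of four one-particle operators, each with quadratic form
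$$Q(\varphi)=\sum_p\cos(p+\tfrac q2)\,|\varphi(p+q)-\varphi(p)|^2+2(1-\cos\tfrac q2)\sum_p\cos p\,|\varphi(p)|^2 .$$

Below, $C$ denotes constants independent of $L$. Write $\varphi(p)-\varphi(p_0)$ as a sum of differences, apply the Cauchy–Schwarz inequality, and average over $|p_0|\le\pi/4$. This gives
$$|\varphi(p)|^2\le Cq^{-1}(1-\ln\cos p)\,Q(\varphi).\tag{10}$$
Summing over $p$ shows that $\mathcal K\ge q^2/C$ on two-pair states.

Now apply Eq. (10) to $\phi$ in the variable $p_1$, which is fixed by $\sum p_i=\pm q$. The sum of $1-\ln\cos p_1$ over the other three momenta is $O(q^{-3})$. A second use of the Cauchy–Schwarz inequality gives
$$\langle\phi|\mathcal K\phi\rangle=|\langle R|\phi\rangle|\le Cq^3\,q^{-3/2}\,q^{-1/2}\,\langle\phi|\mathcal K\phi\rangle^{1/2}.$$
Hence $\langle\phi|\mathcal K\phi\rangle\le Cq^2$, and so $\|\phi\|^2\le C$.

For the lower bound, note that the limit of $r$ is not identically zero. Choose a fixed smooth amplitude $\Phi$, compactly supported in $(-\pi/2,\pi/2)^4$ and antisymmetric in each pair, whose integral against this limit over $\sum p_i=0$ is nonzero. Then $\langle R|\Phi\rangle$ tends to a nonzero constant. The amplitudes of $\mathcal K\Phi$ are $O(q^2)$ on $O(q^{-4})$ points, so $\|\mathcal K\Phi\|\le C$. The inequality $|\langle R|\Phi\rangle|\le\|\phi\|\,\|\mathcal K\Phi\|$ finishes the proof. $\blacksquare$

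*Anharmonic chain:* The connection of the ends can be proved without perturbation theory for
$$\mathcal H=\frac12\sum_{j=1}^Lf_j\,p_j^2+\sum_{b=1}^{L-1}f_{b+1/2}\,\mathcal V(x_{b+1}-x_b).$$
Here $[x_j,p_k]=i\delta_{jk}$, and $\mathcal V$ is smooth and even, with $0<\kappa_-^2\le\mathcal V''\le\kappa_+^2<\infty$. We work at zero total momentum. Let $\Lambda=(\nabla^T\nabla)^{1/2}$, where $\nabla$ is the difference operator on the **ring**.

**Theorem 3.** *For every $L$, the ground state $e^{-\mathcal U}$ satisfies*
$$\kappa_-\Lambda\le{\rm Hess}\,\mathcal U\le\kappa_+\Lambda .$$
*Consequently, for real vectors $w$ and $w'$ with $\sum_jw_j=0$,*
$$\frac{w\cdot\Lambda^{-1}w}{2\kappa_+}\le\langle(w\cdot x)^2\rangle\le\frac{w\cdot\Lambda^{-1}w}{2\kappa_-},\qquad \frac{\kappa_-}2\,w'\cdot\Lambda w'\le\langle(w'\cdot p)^2\rangle\le\frac{\kappa_+}2\,w'\cdot\Lambda w'.$$

*Proof.* We first note the identity
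$$\Lambda\,{\rm diag}(f_j)\,\Lambda=\nabla^T{\rm diag}(f_{b+1/2})\,\nabla .$$
Both sides annihilate constants. Between modes $e^{ik(j-1/2)}$ with $0<k,k'<2\pi$, both have matrix elements
$$4\sin\frac k2\sin\frac{k'}2\left(\tfrac12\delta_{kk'}-\tfrac14\delta_{|k-k'|,q}\right).$$
Hence $\psi_\pm=\exp(-\kappa_\pm\,x\cdot\Lambda x/2)$ is the exact SSD ground state for $\mathcal V_\pm(r)=\kappa_\pm^2r^2/2$.

We now use the comparison method of Brascamp and Lieb [17]. By the Feynman–Kac formula, $e^{-\mathcal U}/\psi_\pm$ is the normalized $t\to\infty$ limit of
$$\mathbb E_x\exp\Big[-\int_0^t\sum_bf_{b+1/2}\,(\mathcal V-\mathcal V_\pm)\big(x_{b+1}(t')-x_b(t')\big)\,dt'\Big].$$
The path $x(t')$ is an Ornstein–Uhlenbeck process, so it is affine in its starting point and in Gaussian noise.

For the lower sign the exponent is jointly concave, and Prékopa's theorem makes the expectation log-concave in $x$. For the upper sign the exponent is convex, and Hölder's inequality makes the expectation log-convex. These are the two Hessian bounds.

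The position bounds follow from the Brascamp–Lieb variance inequality [17] and the Cramér–Rao inequality, applied to $e^{-2\mathcal U}$. The momentum bounds follow from $\langle p_ip_j\rangle=\frac12\langle\partial_i\partial_j\mathcal U\rangle$. $\blacksquare$

In particular, the two ends stay tied together for every $L$:
$$\langle(x_1-x_L)^2\rangle\le\frac{2}{\pi\kappa_-}.$$
For the uniform open chain, the same proof applies with the open Laplacian in place of $\nabla^T\nabla$. It shows that this variance grows at least as a constant times $\ln L$.

Momentum fluctuations of a block play a role similar to entanglement entropy [18]. With $g(l)=(L/\pi)\sin(\pi l/L)$, Theorem 3 gives
$$\frac{\kappa_-}\pi\ln g(l)-C\le\Big\langle\Big(\sum_{j\le l}p_j\Big)^2\Big\rangle\le\frac{\kappa_+}\pi\ln g(l)+C .$$
For the uniform open chain both slopes are halved. The two ranges are disjoint when $\kappa_+<2\kappa_-$. This is a rigorous counterpart of the doubled entropy slope observed in Ref. [2].

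*Concluding remarks:* We have shown that criticality does not imply equivalence of the SSD and periodic wave functions. In the antiferromagnetic XXZ chain the equivalence holds only at $\Delta=0$, even in the thermodynamic limit. The obstruction is visible within finitely many sites of the edges, so it is consistent with the conformal argument of Ref. [5].

Two questions remain open. Theorem 2 controls the coefficient of $\Delta^2$ but not the remainder, so a lower bound on $F_L$ uniform in $L$ at fixed $\Delta\neq0$ is not proved here. Our argument in nonzero field also uses $\Delta>0$, and leaves $-1<\Delta<0$ untreated.
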